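\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}

\title{Cycle-Conformal Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle $C$ of a graph $G$ is conformal if $G-V(C)$ has a perfect matching, and a graph with a perfect matching is cycle-conformal if all of its even cycles are conformal.
We prove the conjecture of Gorsky and Kuske that the only cycle-conformal braces are the graphs $K_{t,t}$.
We deduce that a $2$-connected bipartite graph is cycle-conformal if and only if it can be built by $2$-sums from graphs $K_{t,t}$ and star products of copies of $K_{3,3}$.
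This yields a linear time algorithm that recognises cycle-conformal bipartite graphs.
\end{abstract}

\section{Introduction}

Any two perfect matchings of a graph differ along disjoint cycles, and deleting one of these cycles leaves a graph that still has a perfect matching.
A cycle with this property is called \emph{conformal}.
Conformal cycles govern the ear decompositions and the Pfaffian orientations of a graph \cite{LP,LM}.
They are also the subject of the Two Paths Theorem of Giannopoulou and Wiederrecht \cite{GW}, which determines when two disjoint alternating paths cross over a conformal cycle of a brace.

In which graphs is every even cycle conformal?
We call a graph with a perfect matching \emph{cycle-conformal} if it has this property.
Guo and Zhang \cite{GZ94} studied the bipartite case in 1994 under the name \emph{$1$-cycle resonant}, motivated by chemistry.
They gave a criterion in terms of the odd components left by deleting a cycle, and later treated planar graphs \cite{GZ03}.
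Their criterion ranges over all cycles, so it gives neither a construction nor an efficient test.
Structural descriptions are known for claw-free graphs \cite{ZWYNC} and for planar graphs \cite{DPDK}.
Most recently, Gorsky and Kuske \cite{GK} described the cycle-conformal bipartite graphs that are Pfaffian and those that are cubic.
The general bipartite case remained open, and we settle it here.

A connected graph with at least one edge is \emph{matching covered} if each of its edges lies in a perfect matching.
For $X\subseteq V(G)$ let $\overline X=V(G)\setminus X$, and let $\partial(X)$ be the set of edges between $X$ and $\overline X$.
The cut $\partial(X)$ is \emph{tight} if each perfect matching has exactly one edge in it, and \emph{non-trivial} if neither $X$ nor $\overline X$ is a single vertex.
A \emph{brace} is a bipartite matching covered graph all of whose tight cuts are trivial.
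Every bipartite matching covered graph decomposes along tight cuts into braces \cite{Lov}.
Both results of \cite{GK} begin by determining the relevant braces, and the general case requires the following.

\begin{conjecture}[Gorsky and Kuske \cite{GK}]\label{conj}
Every cycle-conformal brace is a complete bipartite graph.
\end{conjecture}

\paragraph{Notational Conventions}
Graphs are finite and simple.
The vertices of a bipartite graph are coloured black and white.
The \emph{charge} $\chi(X)$ of a vertex set or subgraph $X$ is its number of black vertices minus its number of white vertices, and $X$ is \emph{balanced} if $\chi(X)=0$.
For vertices $s,t$ of a path $P$ we write $P[s,t]$ for the subpath between them.
The graph $G/X$ arises by identifying $X$ into one vertex.
We use the following standard facts.

\begin{lemma}[\cite{LP,Lov}]\label{lem:facts}
Let $G$ be a bipartite matching covered graph with at least four vertices.
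\begin{enumerate}
\item $G$ is $2$-connected, and $|N(S)|>|S|$ for each non-empty proper subset $S$ of a colour class.
\item If $u$ is black and $v$ is white, then $G-u-v$ has a perfect matching.
\item The cut $\partial(X)$ is tight if and only if $\chi(X)=\pm1$ and no vertex of $X$ that has the less frequent colour in $X$ has a neighbour in $\overline X$.
\end{enumerate}
\end{lemma}

Each edge of a conformal even cycle lies in a perfect matching.
So a $2$-connected bipartite graph in which all cycles are conformal is matching covered.

\subsection{A Structure Theorem for Cycle-Conformal Graphs}

Our first result proves Conjecture~\ref{conj}.

\begin{theorem}\label{thm:braces}
A brace is cycle-conformal if and only if it is isomorphic to $K_{t,t}$ for some $t\geq1$.
\end{theorem}

A graph whose braces are all complete bipartite need not be cycle-conformal, so we must also determine how the braces may be joined.

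\begin{definition}[$2$-Sum]
Let $G_1$ and $G_2$ be $2$-connected graphs whose intersection consists of an edge $uv$ and its ends.
Both $G_1\cup G_2$ and $(G_1\cup G_2)-uv$ are called \emph{$2$-sums} of $G_1$ and $G_2$.
\end{definition}

\begin{definition}[Star Product]
Let $G_1$ and $G_2$ be disjoint graphs, and let $v_i$ be a vertex of degree three in $G_i$.
A \emph{star product} of $G_1$ and $G_2$ is obtained by deleting $v_1$ and $v_2$ and adding a matching of size three between $N(v_1)$ and $N(v_2)$.
Let $\cS$ be the smallest class that contains $K_{3,3}$ and is closed under star products.
\end{definition}

Both operations preserve bipartiteness.
A $2$-sum is $2$-connected, and the members of $\cS$ are cubic and $3$-connected.

\begin{theorem}\label{thm:main}
A $2$-connected bipartite graph is cycle-conformal if and only if it can be built by repeated $2$-sums from members of $\cS$ and graphs $K_{t,t}$ with $t\geq2$.
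A $3$-connected bipartite graph is cycle-conformal if and only if it belongs to $\cS$ or is isomorphic to some $K_{t,t}$.
\end{theorem}

\begin{theorem}\label{thm:alg}
One can decide in time $O(|V(G)|+|E(G)|)$ whether a bipartite graph $G$ is cycle-conformal.
\end{theorem}

\paragraph{Relation to Earlier Work}
The central step of \cite{GW} produces a cross over any $4$-cycle of a non-Pfaffian brace.
A subdivision of $K_{3,3}$ is chosen so that one of its subdivided claws is as small as possible, and the absence of non-trivial tight cuts is then played against this choice.
Our first step is similar.
We reroute a cycle until one component of its complement is minimal, and the absence of non-trivial tight cuts collapses the component to an edge.
The two ends of this edge provide many crosses over the cycle.
Each cross lets us traverse an arc of the cycle backwards, and comparing the two orders forces the edges of a complete bipartite graph.

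Rerouting a cycle through an extremal component goes back to Tutte \cite{Tut}.
Our analysis of cycles through the neighbourhood of a vertex is in the spirit of Watkins and Mesner \cite{WM}.
The plan of treating braces first and tight cuts afterwards is that of \cite{GK}.
The cubic case is also due to Gorsky and Kuske; we include a proof to keep the paper self-contained.

\paragraph{Organisation of the Paper and Proof of Theorems~\ref{thm:braces} and~\ref{thm:main}}
Both theorems follow from three propositions.
The first is the core of the paper and is proved in Sections~\ref{sec:frames} and~\ref{sec:links}.

\begin{proposition}\label{prop:brace}
Every $3$-connected cycle-conformal brace is isomorphic to $K_{t,t}$ for some $t\geq3$.
\end{proposition}

The other two are proved in Section~\ref{sec:sums}.

\begin{proposition}\label{prop:two}
Let $G$ be a $2$-connected bipartite graph.
\begin{enumerate}
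\item If $G$ is a $2$-sum of bipartite graphs $G_1$ and $G_2$, then $G$ is cycle-conformal if and only if $G_1$ and $G_2$ are.
\item If $G$ is cycle-conformal and is neither $K_{2,2}$ nor $3$-connected, then $G$ is a $2$-sum of two smaller bipartite graphs and has a non-trivial tight cut.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:star}
\leavevmode
\begin{enumerate}
\item A star product of two $2$-connected cycle-conformal bipartite graphs is cycle-conformal.
\item Let $\partial(X)$ be a non-trivial tight cut of a $3$-connected cycle-conformal bipartite graph $G$.
Then $G/X$ and $G/\overline X$ are $3$-connected, bipartite and cycle-conformal, and $G$ is a star product of them.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:braces} and~\ref{thm:main}]
Deleting a cycle from $K_{t,t}$ leaves some $K_{s,s}$ with $s\geq0$, so $K_{t,t}$ is cycle-conformal.
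A cycle-conformal brace other than $K_{1,1}$ and $K_{2,2}$ is $3$-connected by Proposition~\ref{prop:two}(ii).
Hence Proposition~\ref{prop:brace} gives Theorem~\ref{thm:braces}.

The graphs described in Theorem~\ref{thm:main} are cycle-conformal by Propositions~\ref{prop:two}(i) and~\ref{prop:star}(i).
For the converse we use induction on the number of vertices.
If $G$ is not $3$-connected, Proposition~\ref{prop:two} applies.
If $G$ is a $3$-connected brace, Proposition~\ref{prop:brace} applies.
Otherwise $G$ is a star product of two smaller $3$-connected cycle-conformal bipartite graphs.
Each has a vertex of degree three, so neither is $K_{t,t}$ with $t\geq4$.
By induction both lie in $\cS$, and so does $G$.
\end{proof}

Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}.

\section{Crosses in Cycle-Conformal Braces}\label{sec:frames}

Let $C$ be a cycle of $G$ and $K$ a component of $G-V(C)$.
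The \emph{attachments} of $K$ are its neighbours on $C$.
Two distinct attachments are \emph{consecutive} if one of the two arcs of $C$ between them has no attachment in its interior.

\begin{lemma}\label{lem:alt}
Let $G$ be bipartite and cycle-conformal, $C$ a cycle, and $K$ a component of $G-V(C)$ with consecutive attachments $z$ and $z'$.
\begin{enumerate}
\item If $Q$ is a $z$-$z'$-path whose interior is non-empty and lies in $K$, then there is a cycle $C'$ such that each component of $K-V(Q)$ is a component of $G-V(C')$.
In particular, each of these components is balanced.
\item The vertices $z$ and $z'$ have different colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $C'$ by replacing with $Q$ an arc between $z$ and $z'$ that has no attachment in its interior.
All attachments of $K$ lie on $C'$, which gives the first assertion.
The components of $G-V(C')$ have perfect matchings and are therefore balanced.

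For (ii), note that such a path $Q$ exists because $K$ is connected.
Both $K$ and $K-V(Q)$ are balanced, so the interior of $Q$ is balanced and $Q$ has odd length.
\end{proof}

\begin{definition}[Frame]
A \emph{frame} is a triple $(C,a,b)$ where $C$ is a cycle, $a$ is black, $b$ is white, and $\{a,b\}$ is the vertex set of a component of $G-V(C)$.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $G$ be a $3$-connected cycle-conformal brace.
For each black vertex $a$ there is a frame $(C,a,b)$.
\end{lemma}

\begin{proof}
The graph $G-a$ is $2$-connected and so contains a cycle.
Choose a cycle $C$ in $G-a$ for which the component $K$ of $G-V(C)$ containing $a$ has as few vertices as possible.
As $G$ is $3$-connected, $K$ has at least three attachments.
By Lemma~\ref{lem:alt}(ii) their colours alternate along $C$.
Lemma~\ref{lem:alt}(i) and the minimality of $K$ give:
\begin{equation}\label{eq:short}
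\text{no component of $K-a$ is adjacent to two consecutive attachments.}
\end{equation}

Let $z$ be any black attachment.
It is not adjacent to $a$, so it is adjacent to a component of $K-a$.
Let $D$ be any such component, and let $P$ be a $z$-$a$-path with interior in $D$.
Let $z'$ be an attachment consecutive with $z$; it is white.
There is an $a$-$z'$-path $P'$ which is a single edge or has its interior in one component of $K-a$.
By \eqref{eq:short} that component is not $D$, so $Q=P\cup P'$ is a path.

The interior of $P$ has charge $-1$ and the interior of $P'$ is balanced.
Each component of $K-V(Q)$ is balanced by Lemma~\ref{lem:alt}(i) and lies within a component of $K-a$.
Hence $\chi(D)=-1$, and all other components of $K-a$ are balanced.

It follows that $D$ does not depend on our choices.
So $D$ is adjacent to every black attachment, and no vertex of $K-V(D)$ is adjacent to any black attachment.
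By \eqref{eq:short}, $D$ is adjacent to no white attachment.
Thus the black vertices of $D$ have no neighbours outside $D$, and $\partial(V(D))$ is tight by Lemma~\ref{lem:facts}(iii).
Since $G$ is a brace and $D$ avoids $C$, the component $D$ is a single white vertex $b$.

Finally, $A=V(K)\setminus\{b\}$ has charge $1$, and its white vertices have no neighbours outside $A$.
So $\partial(A)$ is tight as well, and $A=\{a\}$.
\end{proof}

\section{From Crosses to Complete Bipartite Graphs}\label{sec:links}

Throughout this section $G$ is a $3$-connected cycle-conformal brace with a frame $(C,a,b)$.
We call the attachments of $\{a,b\}$ the \emph{pegs}.
By Lemma~\ref{lem:alt}(ii) they appear along a fixed direction of $C$ as
\[
y_1,x_1,y_2,x_2,\dots,y_m,x_m,
\]
where the $y_i$ are the white neighbours of $a$ on $C$ and the $x_i$ are the black neighbours of $b$ on $C$.
Here $m=\deg(a)-1\geq2$, and indices are taken modulo $m$.
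We write $C[s,t]$ for the arc from $s$ to $t$ in the fixed direction.
The arcs
\[
L_i=C[y_i,x_i]\qquad\text{and}\qquad R_i=C[x_i,y_{i+1}]
\]
are the \emph{segments}.
Two segments are \emph{parallel} if both are among the $L_i$ or both are among the $R_i$.
A \emph{link} is a path in $G-a-b$ that has distinct ends on $C$, no inner vertex on $C$, and no edge of $C$.

This setting has two symmetries.
Reversing the direction of $C$ exchanges the two kinds of segments, and exchanging the colours exchanges $a$ with $b$.

Deleting a conformal cycle cannot leave an isolated vertex.
Therefore:
\begin{equation}\label{eq:iso}
\text{no cycle contains all pegs and exactly one of $a$ and $b$.}
\end{equation}
For $i\neq k$ the paths $y_iay_k$ and $x_ibx_k$ form a cross over $C$.
Together with $C[x_i,y_k]$ and $C[x_k,y_i]$ they form a cycle $C_{ik}$, which traverses one of these two arcs backwards.

\begin{lemma}\label{lem:parallel}
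If a link joins two distinct parallel segments, then its ends are pegs of different colours.
Consequently,
\begin{enumerate}
\item no link joins two pegs of the same colour, and
\item a link that starts at an inner vertex of a segment $S$ ends either in $S$ or at an inner vertex of a segment not parallel to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $Q$ be a link from $s\in V(L_i)$ to $s'\in V(L_k)$, where $i\neq k$.
If $s\neq x_i$ and $s'\neq x_k$, then replacing $y_iay_k$ in $C_{ik}$ by $L_i[y_i,s]\cup Q\cup L_k[s',y_k]$ contradicts \eqref{eq:iso}.
So $s=x_i$ or $s'=x_k$.
Replacing $x_ibx_k$ instead shows that $s=y_i$ or $s'=y_k$.
Hence $(s,s')$ is $(x_i,y_k)$ or $(y_i,x_k)$.
The two consequences hold because every peg lies on a segment of each kind.
\end{proof}

For non-parallel segments $S$ and $S'$, let $T(S,S')$ be the set of inner vertices of $S'$ that are joined by a link to an inner vertex of $S$.

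\begin{lemma}\label{lem:even}
The set $T(S,S')$ has even size.
Listed from the black end of $S'$, its vertices alternate in colour, beginning with white.
\end{lemma}

\begin{proof}
By symmetry let $S=L_i$.
We may assume that $L_i$ has inner vertices.
Let $C_i$ be the cycle obtained from $C$ by replacing $L_i$ with $y_iabx_i$, and let $U$ be the component of $G-V(C_i)$ that contains the interior of $L_i$.
By Lemma~\ref{lem:parallel}(ii), the attachments of $U$ are $x_i$, $y_i$ and the vertices of $T=\bigcup_jT(L_i,R_j)$.
By Lemma~\ref{lem:alt}(ii) they alternate in colour along $C[x_i,y_i]$, from the black vertex $x_i$ to the white vertex $y_i$.
In particular $|T|$ is even.

Let $k\neq i$.
As $U$ has no neighbour in $L_k$, it is also a component of $G-V(C_{ik})$.
On $C_{ik}$ the arc $C[x_i,y_k]$ is followed by $a$ and then by $y_i$.
So the last attachment of $U$ on this arc is consecutive with $y_i$ on $C_{ik}$, and hence is black.

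Thus $C[x_i,y_k]$ contains an even number of vertices of $T$ for every $k$.
Comparing successive values of $k$ shows that each $R_j$ contains an even number of them, and that the first of these is white.
\end{proof}

A parity count now forces the missing edges.

\begin{lemma}\label{lem:edges}
If a black peg and a white peg are not the ends of a segment, then they are adjacent.
\end{lemma}

\begin{proof}
Let the pegs be $x_i$ and $y_j$, so that $j\notin\{i,i+1\}$.
Obtain $C'$ from $C$ by replacing $C[y_i,y_{i+1}]$ with $y_iay_{i+1}$.
Let $W$ be the component of $G-V(C')$ that contains $b$.
It consists of $b$, the interior of $C[y_i,y_{i+1}]$, and the components of $G-V(C)-a-b$ adjacent to that interior.

The black vertices $x_{j-1}$ and $x_j$ lie on $C'$ and are attachments of $W$.
By Lemma~\ref{lem:alt}(ii), $W$ has an odd number of attachments in the interior of $C[x_{j-1},x_j]=R_{j-1}\cup L_j$.
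These are exactly the vertices of that interior that are linked to the interior of $L_i\cup R_i$.

By Lemma~\ref{lem:parallel}, no link joins $R_i$ to an inner vertex of $R_{j-1}$, and no link joins $L_i$ to an inner vertex of $L_j$.
So the attachments inside $R_{j-1}$ form the set $T(L_i,R_{j-1})$, and those inside $L_j$ form the set $T(R_i,L_j)$.
Both sets have even size by Lemma~\ref{lem:even}.
Hence $y_j$ is an attachment of $W$.
By Lemma~\ref{lem:parallel}(ii), the corresponding link cannot start at an inner vertex of $L_i$ or $R_i$, so it joins $x_i$ to $y_j$.

Suppose this link is not an edge.
Its interior then lies in a component of $G-V(C)$, which has a third attachment $z$ because $G$ is $3$-connected.
The vertex $z$ is linked to both $x_i$ and $y_j$.
By Lemma~\ref{lem:parallel}(i) it is not a peg.
By Lemma~\ref{lem:parallel}(ii) the segment containing $z$ has ends $x_i$ and $y_j$, a contradiction.
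\end{proof}

So $G$ contains a subdivision of $K_{m+1,m+1}$ in which only the segments may be subdivided.
It remains to exclude links between the interiors of segments.

\begin{lemma}\label{lem:large}
If $m\geq3$, then no link joins inner vertices of two distinct segments.
\end{lemma}

\begin{proof}
Suppose a link $Q$ joins inner vertices of distinct segments $S$ and $S'$.
These share at most one end.
Exchanging the colours if necessary, we may assume that their white ends $y$ and $y'$ are distinct.
Let $x$ and $x'$ be their black ends.
Then $S\cup Q\cup S'$ contains a $y$-$y'$-path $P$ with no peg in its interior.

Consider the complete bipartite graph with classes $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m,b\}$.
As $m\geq3$, it has a Hamiltonian path from $y$ to $y'$ whose second vertex is not $x$ and whose penultimate vertex is not $x'$.
By Lemma~\ref{lem:edges}, each edge of this path is represented in $G$ by a segment or an edge, and neither $S$ nor $S'$ is needed.
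Adding $P$ gives a cycle through all pegs and $b$ that avoids $a$, contrary to \eqref{eq:iso}.
\end{proof}

\begin{lemma}\label{lem:cubic}
If $G$ is cubic, then no link joins inner vertices of two distinct segments.
\end{lemma}

\begin{proof}
Here $m=2$.
Each vertex of $C$ is incident with exactly one edge outside $C$, so no peg is the end of a link.
Moreover, two links that meet are either the same chord or have their interiors in the same component of $G-V(C)$.
Hence:
\begin{equation}\label{eq:meet}
\text{if two links meet, then any two of their ends are joined by a link.}
\end{equation}

Suppose the lemma fails.
By Lemma~\ref{lem:parallel} and symmetry, some link joins inner vertices of $L_1$ and $R_1$.
Let $p\in T(R_1,L_1)$ and $q\in T(L_1,R_1)$ be farthest from $x_1$ on $L_1$ and $R_1$, respectively.
Both are black by Lemma~\ref{lem:even}.
Among all frames $(C,a,b)$ with the same labelled pegs and such a link, choose one that minimises the total length of $L_1[p,y_1]$ and $R_1[q,y_2]$.
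Let $P$ be a link from $p$ to an inner vertex $p'$ of $R_1$, and let $Q$ be a link from $q$ to an inner vertex $q'$ of $L_1$.

The links $P$ and $Q$ are disjoint.
Otherwise \eqref{eq:meet} gives a link from $p$ to $q$.
Since both are black, its interior lies in a component $K$ of $G-V(C)$.
By Lemma~\ref{lem:parallel} and the choice of $p$ and $q$, all attachments of $K$ lie on $C[p,q]$.
So $p$ and $q$ are consecutive attachments, contrary to Lemma~\ref{lem:alt}(ii).
In particular, $q'$ lies strictly between $x_1$ and $p$, and $p'$ lies strictly between $x_1$ and $q$.

We claim that every link $F$ with one end $s$ on $C[p,q]$ has its other end $t$ on $C[p,q]$ as well.
By symmetry let $s$ lie on $L_1$.
If $t$ lies on $R_1$, the claim holds by the choice of $q$.
By Lemma~\ref{lem:parallel}, $t$ does not lie on $L_2$.
Two cases remain.

\textbf{Case 1:} $t$ lies on $L_1$ strictly between $p$ and $y_1$.

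By \eqref{eq:meet} and the choice of $p$, the link $F$ is disjoint from $P$.
Replace $L_1[s,t]$ by $F$ to obtain a new frame.
In it, $L_1[t,p]\cup P$ is a link from $t$ to the interior of $R_1$.
The path $Q$, extended along the discarded subpath if necessary, contains a link from $q$ to the interior of the new segment.
This contradicts the choice of the frame.

\textbf{Case 2:} $t$ lies on $R_2$.

By \eqref{eq:meet} and Lemma~\ref{lem:parallel}, $F$ is disjoint from $P$ and $Q$.
In particular $s\neq p$.
The paths
\[
L_1[y_1,p],\ \ P,\ \ R_1[p',x_1],\ \ x_1bx_2,\ \ L_2,\ \ R_1[y_2,q],\ \ Q,\ \ L_1[q',s],\ \ F,\ \ R_2[t,y_1]
\]
then form a cycle that contradicts \eqref{eq:iso}.
This proves the claim.

Let $X$ consist of the vertices of $C[p,q]$ and of all components of $G-V(C)-a-b$ adjacent to $C[p,q]$.
By the claim, $\partial(X)$ consists of $x_1b$ and the two edges of $C$ that leave $C[p,q]$.
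Their ends in $X$ are the black vertices $x_1$, $p$ and $q$.
Counting edges in the cubic graph $G$ gives $3\chi(X)=3$.
So $\partial(X)$ is a non-trivial tight cut, which is impossible in a brace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:brace}]
Let $a$ be a vertex of maximum degree, which we may assume to be black.
Lemma~\ref{lem:frame} gives a frame $(C,a,b)$.
Either $m\geq3$ or $G$ is cubic.
By Lemmas~\ref{lem:parallel}, \ref{lem:large} and~\ref{lem:cubic}, a link that starts at an inner vertex of a segment ends in the same segment.
So the two ends of a segment separate its interior from $a$.
As $G$ is $3$-connected, every segment is an edge, and every vertex of $C$ is a peg.

A second component of $G-V(C)$ would have three attachments, two of them of the same colour, contrary to Lemma~\ref{lem:parallel}(i).
Hence $V(G)$ consists of $a$, $b$ and the pegs.
By Lemma~\ref{lem:edges}, $G$ is isomorphic to $K_{m+1,m+1}$.
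\end{proof}

\section{Cycles through $2$-Sums and Tight Cuts}\label{sec:sums}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
(i) Let $uv$ be the common edge of $G_1$ and $G_2$, and let $D_i=G_i-u-v$.

Suppose $G$ is cycle-conformal.
By Lemma~\ref{lem:facts}(ii), both $D_i$ are balanced.
Let $C$ be a cycle of $G_1$.
If $C$ uses $uv$, replace this edge by a $u$-$v$-path in $G_2-uv$.
The resulting cycle is conformal in $G$ and contains $u$ and $v$, so $D_1-V(C)$ has a perfect matching.
If $C$ does not use $uv$, let $M$ be a perfect matching of $G-V(C)$.
Since $D_2$ is balanced, $M$ matches both or neither of $u$ and $v$ into $D_2$.
So $M\cap E(G_1)$, with $uv$ added in the first case, is a perfect matching of $G_1-V(C)$.
The same argument applies to $G_2$.

Conversely, suppose $G_1$ and $G_2$ are cycle-conformal.
As $uv$ lies on a cycle of $G_i$, both $D_i$ and $G_i-uv$ have perfect matchings.
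Let $C$ be a cycle of $G$.
If $C$ meets both $D_1$ and $D_2$, it splits into a cycle through $uv$ in each $G_i$, and we unite the perfect matchings of their complements.
Otherwise we may assume $C\subseteq G_1$.
Take a perfect matching of $G_1-V(C)$.
If it contains $uv$, replace $uv$ by a perfect matching of $G_2-uv$.
If not, add a perfect matching of $D_2$.

(ii) We first find a separator of size two whose vertices have different colours.
Let $\{u,v\}$ be any separator whose vertices have the same colour, say black.
Each component of $G-u-v$ is either a single white vertex or contains the whole neighbourhood of its non-empty set of black vertices.
By Lemma~\ref{lem:facts}(i) it has negative charge.
The charges add up to $-2$, so there are exactly two components, both of odd order.
Hence:
\begin{equation}\label{eq:mono}
\text{a cycle through both vertices of such a separator meets both components.}
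\end{equation}

As $G$ is not $K_{2,2}$, some component $D$ of $G-u-v$ has at least three vertices.
If $u$ has only one neighbour $w$ in $D$, then $\{w,v\}$ is a separator as required.
Otherwise let $H=G[V(D)\cup\{u,v\}]$.
Since $H-u$ is connected, $u$ lies in a unique block $H_0$ of $H$, and $H_0$ is $2$-connected.
By \eqref{eq:mono}, $H_0$ does not contain $v$.
Let $w$ be the vertex of $H_0$ that separates the rest of $H_0$ from $v$ in $H$.
No other vertex of $H_0$ is a cut vertex of $H$, because $G$ is $2$-connected.
So $\{u,w\}$ separates $H_0-u-w$ from $v$ in $G$.
A cycle of $H_0$ through $u$ and $w$ misses the component of $G-u-w$ containing $v$.
By \eqref{eq:mono}, $w$ is white.

We may therefore assume that $\{u,v\}$ is a separator with $u$ black and $v$ white.
Let $D$ be a component of $G-u-v$.
Then $G$ is a $2$-sum of the smaller bipartite graphs $G[V(D)\cup\{u,v\}]+uv$ and $(G-V(D))+uv$.
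All components of $G-u-v$ are balanced by Lemma~\ref{lem:facts}(ii).
By Lemma~\ref{lem:facts}(iii), $\partial(V(D)\cup\{u\})$ is a non-trivial tight cut.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
(i) Let $G$ be a star product of $G_1$ and $G_2$ at $v_1$ and $v_2$.
A cycle $C$ of $G$ uses two or none of the three new edges.
In the first case it corresponds to a cycle through $v_i$ in each $G_i$, and we unite the perfect matchings of their complements.
In the second case we may assume $C\subseteq G_1-v_1$.
A perfect matching of $G_1-V(C)$ uses one edge at $v_1$.
The matching covered graph $G_2$ has a perfect matching using the corresponding edge at $v_2$.
Together they give a perfect matching of $G-V(C)$.

(ii) We may assume $\chi(X)=1$.
Then all edges of $\partial(X)$ have their black end in $X$, and both contractions are bipartite.
If a cycle $C$ has $2j$ edges in $\partial(X)$, then $X\setminus V(C)$ has charge $1-j$.
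Hence:
\begin{equation}\label{eq:cut}
\text{each perfect matching of $G-V(C)$ has exactly $1-j$ edges in $\partial(X)$.}
\end{equation}
In particular, no cycle has more than two edges in $\partial(X)$.

Suppose $G[X]-v$ is disconnected for some $v\in X$.
The $2$-connected graph $G-v$ has a cycle meeting two components of $G[X]-v$, and this cycle has at least four edges in $\partial(X)$.
As this is impossible and $|X|\geq3$, the graph $G[X]$ is $2$-connected.
So is $G[\overline X]$.

By Menger's Theorem, $\partial(X)$ contains three disjoint edges $u_iw_i$ with $u_i\in X$ and $i\in\{1,2,3\}$.
Suppose it contains a fourth edge $u_4w_4$ with $u_4\in X$.
Call a partition of $\{1,2,3,4\}$ into two pairs \emph{feasible in $X$} if $G[X]$ has two disjoint paths, possibly single vertices, that join the corresponding pairs of the $u_i$.
Define feasibility in $\overline X$ likewise.

If $u_4=u_i$ with $i\leq3$, then the partition that pairs $4$ with $i$ is feasible in $X$, since $G[X]-u_i$ is connected.
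If the $u_i$ are distinct, then for any partition Menger's Theorem gives two disjoint paths from one pair to the other, so a different partition is feasible.
In that case at least two partitions are feasible in $X$.
The same holds in $\overline X$.
Moreover, if $u_4=u_i$ and $w_4=w_k$ with $i,k\leq3$, then $i\neq k$.
So we can always choose two different partitions, one feasible in $X$ and one in $\overline X$.
Their paths and the four edges form a single cycle, a contradiction.

Thus $\partial(X)$ is a matching of size three, and $G$ is a star product of the two contractions.
Let $G_1=G/\overline X$, with contraction vertex $v_1$.
A separator of $G_1$ of size at most two cannot contain $v_1$, because $G[X]$ is $2$-connected.
It would therefore separate $G$.
So $G_1$ is $3$-connected.

Let $C_1$ be a cycle of $G_1$.
If it avoids $v_1$, it is conformal in $G_1$ by \eqref{eq:cut} with $j=0$.
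Otherwise replace $v_1$ by a path in $G[\overline X]$ and apply \eqref{eq:cut} with $j=1$.
Hence $G_1$ is cycle-conformal.
The argument for $G/X$ is symmetric.
\end{proof}

\section{An Algorithm for Recognition}\label{sec:alg}

We first reduce to $2$-connected graphs, and then show how to test membership in $\cS$.

\begin{lemma}\label{lem:blocks}
A bipartite graph $G$ is cycle-conformal if and only if its $2$-connected blocks are pairwise disjoint and cycle-conformal, and the forest left by deleting their vertices has a perfect matching.
\end{lemma}

\begin{proof}
The conditions suffice because each cycle lies in one block.
Conversely, let $G$ be cycle-conformal, and let $G'$ be the spanning subgraph formed by the edges that lie in perfect matchings.
Each $2$-connected block $B$ of $G$ is contained in $G'$.
The component of $G'$ containing $B$ is matching covered, hence $2$-connected, and so equals $B$.
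Thus these blocks are disjoint, and no perfect matching of $G$ has an edge leaving one of them.
In particular the remaining forest has a perfect matching.
If $C$ is a cycle in $B$, then a perfect matching of $G-V(C)$ extends to one of $G$, and therefore restricts to one of $B-V(C)$.
\end{proof}

\begin{lemma}\label{lem:testS}
One can decide in linear time whether a $3$-connected cubic bipartite graph $H$ lies in $\cS$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} we must decide whether $H$ is cycle-conformal.
If $H$ has six vertices, it is $K_{3,3}$ and we accept.
Assume it has more, and call two vertices \emph{twins} if they have the same neighbours.

If $H$ is cycle-conformal, then it has twins.
Indeed, $H$ is not a brace by Proposition~\ref{prop:brace}.
Choose a minimal set $X$ for which $\partial(X)$ is a non-trivial tight cut.
By Proposition~\ref{prop:star}(ii), $H/\overline X$ is cubic, $3$-connected and cycle-conformal.
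By Lemma~\ref{lem:facts}(iii) and the minimality of $X$ it is a brace.
So it is $K_{3,3}$, and $H[X]$ is $K_{2,3}$, which contains twins of $H$.

Now let $u$ and $u'$ be any twins of $H$, and put $X=\{u,u'\}\cup N(u)$.
Then $\partial(X)$ is a non-trivial tight cut with three edges, which are disjoint by Menger's Theorem.
So $H$ is a star product of $K_{3,3}$ and $H/X$.
The graph $H/X$ is cubic, bipartite and $3$-edge-connected, hence $3$-connected.
By Proposition~\ref{prop:star}, it is cycle-conformal if and only if $H$ is.

We contract such sets until six vertices remain, and reject if we run out of twins earlier.
A twin of a given vertex is found in constant time.
Each contraction changes the neighbourhoods of only a constant number of vertices, and only these need to be examined again.
The total time is linear.
\end{proof}

We also need the decomposition into triconnected components \cite{HT,GM}.
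To \emph{glue} two multigraphs is to identify an edge of one with an edge of the other and delete it.
A \emph{bond} is a multigraph with two vertices and at least three edges, all parallel.
Every $2$-connected graph is obtained by gluing bonds, cycles and simple $3$-connected graphs along a tree.
The pieces are unique if no two bonds and no two cycles are glued to each other.
They have linear total size and can be computed in linear time.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Blocks, and perfect matchings of forests, can be found in linear time.
By Lemma~\ref{lem:blocks} we may therefore assume that $G$ is $2$-connected.
We claim that $G$ is cycle-conformal if and only if each of its triconnected components is a bond, an even cycle, a graph $K_{t,t}$ or a member of $\cS$.

A $2$-sum that deletes the common edge is a gluing.
A $2$-sum that keeps it amounts to gluing both graphs to a bond with three edges.
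Gluing two bonds gives a bond, and gluing two even cycles gives an even cycle.
So Theorem~\ref{thm:main} and the uniqueness of the pieces show that the condition is necessary.

Conversely, every even cycle is built by $2$-sums from copies of $K_{2,2}$.
The pieces glued to a bond can be combined by successive $2$-sums at one edge, which is deleted in the last step unless it belongs to $G$.
So the condition is sufficient by Theorem~\ref{thm:main}.

Each piece can be tested in time linear in its size, using Lemma~\ref{lem:testS} for the cubic bipartite ones.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks} describe all cycle-conformal bipartite graphs, with no assumption on planarity, degrees or Pfaffian orientations.
The class is rigid: a $3$-connected member with one vertex of degree at least four is already complete bipartite.

\subsection{Non-Bipartite Graphs}

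We do not settle the non-bipartite case.
It contains further examples, among them the complete graphs of even order and the wheels and prisms of \cite{DPDK}.
Our argument first breaks down in Lemma~\ref{lem:alt}, since rerouting an even cycle may produce an odd cycle, on which the definition imposes no condition.
It remains open whether cycle-conformal graphs in general can be recognised in polynomial time.

\end{document}
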